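\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\title{The depth of unmixed binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial formula for the depth of every unmixed binomial edge ideal. It involves only the cutsets of the graph, so this depth does not depend on the field. The recent characterization of Cohen--Macaulay binomial edge ideals by accessibility is the case in which the depth equals the dimension. We also obtain a sharp lower bound for the depth in terms of the number of vertices.
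\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple graph on $[n]$ and let $S=\K[x_1,\dots,x_n,y_1,\dots,y_n]$, with $\K$ a field. The binomial edge ideal $J_G\subset S$, defined in \cite{HHHKR} and \cite{Oh}, is generated by the minors $x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$. Its minimal primes correspond to the cutsets of $G$, so dimension and unmixedness can be read from the graph. The depth is harder to control. There are formulas for special families \cite{EHH,KS}, general bounds \cite{BN,RSK}, and an expression through the homology of posets with coefficients in $\K$ \cite{AM}.

Much of the work has concerned the Cohen--Macaulay case. Bolognini, Macchia and Strazzanti \cite{BMS2} proved that Cohen--Macaulayness forces $G$ to be accessible, and conjectured the converse. Lerda, Mascia, Rinaldo and Romeo \cite{LMRR} derived accessibility from Serre's condition $(S_2)$ and conjectured that these two properties are equivalent. Their conjecture was proved in \cite{BMRS2}, and the first one very recently in \cite{BMS3}. Thus
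\[
S/J_G \text{ is Cohen--Macaulay}\iff S/J_G \text{ is } (S_2)\iff G\text{ is accessible}.
\]

This tells us when $\dim S/J_G-\depth S/J_G$ vanishes. Our aim is to compute this difference for every unmixed $J_G$.

Let $U\subseteq T$ be cutsets of $G$. A \emph{gap} of $(U,T)$ is a minimal non-empty set $Q\subseteq T\sm U$ such that $U\cup Q$ is a cutset. Let $g(U,T)$ be the number of gaps. We call $(U,T)$ \emph{irredundant} if its gaps cover $T\sm U$ and no gap is contained in the union of the others. Set
\[
\delta(G)=\max\{\,|T\sm U|-g(U,T)\mid (U,T)\text{ irredundant}\,\}.
\]
The pair $(\emptyset,\emptyset)$ shows that $\delta(G)\ge0$.

\begin{maintheorem}
Let $G$ be a connected graph on $[n]$ such that $J_G$ is unmixed. Then, over every field,
\[
\depth S/J_G=n+1-\delta(G).
\]
\end{maintheorem}

Here $n+1=\dim S/J_G$. Connectedness is no restriction, since depth is additive over the components. The closest analogue we know is Kummini's formula for monomial edge ideals of unmixed bipartite graphs \cite{Ku}. No field-independent formula exists for all unmixed monomial edge ideals, as a flag triangulation of the real projective plane shows.

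In Section \ref{sec:complexes} we express the depth through simplicial complexes attached to a set $Z$ of vertices and a partition of its complement. In Section \ref{sec:cutsets} we study the cutsets of unmixed graphs and show that the sets $Z$ which are cutsets contribute exactly $\delta(G)$. Section \ref{sec:critical} contains the main step: no other set contributes more. In the last section we deduce the formula and recover the equivalences above, which our proof does not use. We also prove, for all $n$, a connectedness property of links that was checked by computer in \cite{LMRR} for $n\le12$.

\section{Preliminaries}

We identify a set of vertices with the subgraph it induces. For a set $C$ of vertices, $N(C)$ consists of the vertices outside $C$ with a neighbour in $C$, and $N[C]=N(C)\cup C$. A vertex is \emph{free} if its neighbours form a clique. We write $c_G(Y)$, or $c(Y)$, for the number of components of $G\sm Y$. A set $T$ is a \emph{cutset} if each of its vertices has neighbours in at least two components of $G\sm T$. In particular $\emptyset$ is a cutset, and no cutset contains a free vertex. An \emph{atom} is a minimal non-empty cutset.

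We say that a graph $G$ is \emph{unmixed} if it is connected and $J_G$ is unmixed. By \cite{HHHKR}, this means that $c(T)=|T|+1$ for every cutset $T$. An unmixed graph is \emph{accessible} if every non-empty cutset $T$ contains a cutset of cardinality $|T|-1$.

For a connected set $C$, let $G/C$ be obtained by contracting $C$ to a single vertex and turning $N(C)$ into a clique. The next facts are essentially known; compare \cite[Lemma 3.1]{BMRS1}, \cite[Section 2]{BMS3} and \cite[Lemma 4.5]{BMS2}.

\begin{lemma}\label{lem:basic}
Let $G$ be unmixed.
\begin{enumerate}
\item Every set $Y$ of vertices contains a cutset $T$ such that distinct components of $G\sm Y$ lie in distinct components of $G\sm T$. Moreover $c(Y)\le|Y|+1$, with equality if and only if $Y$ is a cutset.
\item Let $T$ be a cutset and $D$ a component of $G\sm T$. Then $c_D(Y)\le|Y|+1$ for all $Y\subseteq D$. If each vertex of $T$ has neighbours in two components other than $D$, or is adjacent to a free vertex of $D$, then $D$ is unmixed.
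\item $G/C$ is unmixed for every connected set $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a vertex of $Y$ has neighbours in at most one component, remove it from $Y$. This merges no components and increases $c(Y)-|Y|$. Repeat until a cutset is reached.

(2) We have $c_G(T\cup Y)=|T|+c_D(Y)$. Under the last hypothesis, $T\cup Y$ is a cutset of $G$ whenever $Y$ is a cutset of $D$.

(3) The new vertex is free, and $c_{G/C}(Y)=c_G(Y)$ for all $Y$ disjoint from $C$.
\end{proof}

Let $\Sigma$ be a simplicial complex, or the difference of a complex and a subcomplex. We write $H_r(\Sigma)$ for its reduced or relative homology over $\K$, \emph{graded by the cardinality of the faces}. Thus $H_r=\widetilde H_{r-1}$ for a complex. Let $h(\Sigma)$ be the largest $r$ with $H_r(\Sigma)\neq0$, and $-\infty$ if there is none. By the K\"unneth formula, $h(\Sigma*\Sigma')=h(\Sigma)+h(\Sigma')$, where $*$ denotes the join. We write $\Sigma\sm P$ for the set of faces disjoint from $P$, and $\partial Q$ for the complex of proper subsets of $Q$.

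\section{Simplicial complexes and depth}\label{sec:complexes}

Let $G$ be any graph, with vertex set $V$. A \emph{pattern} of $G$ is a pair $p=(Z,\pi)$, where $Z\subsetneq V$ and $\pi$ is a partition of $W=V\sm Z$. The vertices of $W$ are called \emph{marked}. The members of $\pi$ are its \emph{classes}, and $|\pi|$ is their number. For $Y\subseteq Z$, let $\pi_Y$ be the partition of $W$ induced by the components of $G\sm Y$. Define
\begin{align*}
\Gamma(p)&=\{Y\subseteq Z\mid \text{each class of $\pi$ lies in one component of }G\sm Y\},\\
\Lambda(p)&=\{Y\subseteq Z\mid \pi_Y=\pi\}.
\end{align*}
Then $\Gamma(p)$ is a simplicial complex and $\Lambda(p)$ is the complement of a subcomplex. Put
\[
\gamma(p)=h(\Gamma(p))-|\pi|+1,\qquad \lambda(p)=h(\Lambda(p))-|\pi|+1.
\]
If $D$ is a graph on a subset of $V$ that meets $W$, then $p|_D$ denotes the pattern of $D$ obtained by restriction.

The following is a variant of the formula in \cite{AM}.

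\begin{proposition}\label{prop:depth}
For every graph $G$ on $[n]$, we have $\depth S/J_G=n+1-\max_p\lambda(p)$.
\end{proposition}

\begin{proof}
By \cite{CDG}, after a linear change of coordinates, $J_G$ has an initial ideal generated by the monomials $x_ix_jy_{k_1}\cdots y_{k_m}$, where $i,k_1,\dots,k_m,j$ is a path of $G$. Let $\Delta$ be its Stanley--Reisner complex. Passing to a squarefree initial ideal preserves the depth \cite[Corollary 2.7]{CV}. Hence, by Hochster's formula,
\[
\depth S/J_G=\min\{|F|+k\mid F\in\Delta,\ H_k(\lk_\Delta F)\ne0\}.
\]
The set $F=\{x_i\}_{i\in R}\cup\{y_j\}_{j\in W}$ is a face if and only if no two vertices of $R$ are connected in $R\cup W$. We now argue by domination, as in \cite[Theorem 1.2]{BMS3}. Adding $y_j$ to a face containing $x_j$ gives a face. So $\lk_\Delta F$ is a cone unless $R\subseteq W$, and in that case we may delete from it all $x_j$ with $j\in Z=V\sm W$, without changing its homology. If $W=\emptyset$, what remains is a simplex.

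Let $W\ne\emptyset$. The remaining faces correspond to the pairs $(Z\sm Y,R')$ with $Y\subseteq Z$ and $R'\subseteq W\sm R$, such that $R\cup R'$ meets each class of $\pi_Y$ at most once. Fix $Y$ for which there is such a pair, and let $\pi=\pi_Y$. The sets $R'$ form a join of discrete sets, one for each class missing $R$. Its cohomology is concentrated in the top cardinality $|\pi|-|R|$. Choose a space $V_\pi$ of top cochains mapping isomorphically onto it.

The sum of the spaces $(Z\sm Y)\otimes V_{\pi_Y}$ is a subcomplex of the cochain complex. Indeed, when $R\cup R'$ meets every class, adding a vertex to $Z\sm Y$ either preserves $\pi_Y$ or produces a nonface. Filtering by $|Y|$ shows that the inclusion of this subcomplex is a quasi-isomorphism. So the cohomology of the link is the sum of the spaces $H_r(\Lambda(Z,\pi))\otimes V_\pi$, and such a summand has $|F|+k=n-r+|\pi|$. Finally, $V_\pi=\K$ when $R$ is a transversal of $\pi$, so every pattern occurs.
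\end{proof}

We shall also need \emph{constraints}. Given a family $\MM$ of subsets of $V$, we obtain $\Gamma^{\MM}(p)$ and $\Lambda^{\MM}(p)$ by discarding all $Y$ that contain a member of $\MM$, and we define $\gamma^{\MM}$ and $\lambda^{\MM}$ accordingly. The rest of this section applies verbatim with a fixed family $\MM$, in which case we speak of $\MM$-critical patterns.

\begin{definition}
Write $(Z',\pi')\preceq(Z,\pi)$ if $Z'\subseteq Z$ and each class of $\pi$ is contained in a class of $\pi'$. A pattern $p$ is \emph{critical} if $\gamma(p)>-\infty$ and $\gamma(q)<\gamma(p)$ for all $q\prec p$.
\end{definition}

\begin{lemma}\label{lem:critical}
Let $p=(Z,\pi)$ be a pattern.
\begin{enumerate}
\item With $\sigma$ ranging over the coarsenings of $\pi$, including $\pi$ itself,
\[
\gamma(p)\le\max_\sigma\big(\lambda(Z,\sigma)-|\pi|+|\sigma|\big),\qquad \lambda(p)\le\max_\sigma\gamma(Z,\sigma).
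\]
\item If $p$ is critical, then $\lambda(p)=\gamma(p)$, and $\lambda(q)<\gamma(p)$ for all $q\prec p$.
\item If $\gamma(p)>-\infty$, there is a critical $q\preceq p$ with $\gamma(q)\ge\gamma(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\Gamma(p)$ has a filtration by subcomplexes with quotients $\Lambda(Z,\sigma)$, the last being $\Lambda(p)$. This gives the first inequality. It also gives
\[
h(\Lambda(p))\le\max\Big\{h(\Gamma(p)),\ 1+\max_{\sigma\ne\pi}h(\Lambda(Z,\sigma))\Big\},
\]
and the second inequality follows by induction on $|\pi|$. Part (2) follows from (1). For (3), take $q\preceq p$ minimal with $\gamma(q)\ge\gamma(p)$.
\end{proof}

\begin{remark}\label{rem:use}
We use three observations repeatedly.
\begin{enumerate}
\item Let $w$ be marked and $\emptyset\ne P\subseteq Z\cap N(w)$. Moving $P$ from $Z$ to the class of $w$ gives a smaller pattern, with complex $\Gamma(p)\sm P$. We call this \emph{marking $P$}.
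\item If two classes lie in the same component of $G\sm Y$ for all $Y\in\Gamma(p)$, then merging them preserves $\Gamma(p)$ and increases $\gamma$ by one.
\item Suppose that the patterns below $q$, possibly of another graph, map injectively to patterns below $p$, with $q\mapsto p$ and with $\gamma$ changing by a constant. If $p$ is critical, then so is $q$.
\end{enumerate}
\end{remark}

\section{Cutsets of unmixed graphs}\label{sec:cutsets}

Throughout this section $G$ is unmixed. We first fix a cutset $T$ and take $Z=T$ and $W=V\sm T$. Each vertex of $T$ has a neighbour in $W$, so $|\pi_Y|=c(Y)$ for all $Y\subseteq T$.

\begin{lemma}\label{lem:union}
Let $U,U'\subseteq T$ be cutsets. Then $U\cup U'$ is a cutset, and $\pi_{U\cup U'}$ is the coarsest common refinement $\pi_U\wedge\pi_{U'}$. Moreover, $\Lambda(T,\pi)$ is empty unless $\pi=\pi_U$ for a cutset $U\subseteq T$, and
\begin{equation}\label{eq:lambda}
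\Lambda(T,\pi_U)=\{U\cup Y\mid Y\subseteq T\sm U\text{ contains no gap of }(U,T)\}.
\end{equation}
\end{lemma}

\begin{proof}
For $R\subseteq T$, delete from the graph $W\cup R$ the edges inside $R$, and let $\sigma_R$ be the partition of $W$ given by the components. If $R$ lies in one component, then $|\sigma_R|=c(T\sm R)\le c(T)-|R|$. Adding over the components gives $|\sigma_R|\le c(T)-|R|$ for every $R$.

Take $R=T\sm U$ and $R'=T\sm U'$. The partition $\pi_U$ coarsens $\sigma_R$ and has $c(T)-|R|$ classes, so $\pi_U=\sigma_R$. Likewise $\pi_{U'}=\sigma_{R'}$. The join of these two partitions is $\sigma_{R\cup R'}$. By semimodularity of the partition lattice,
\[
|\pi_U\wedge\pi_{U'}|\ge|\sigma_R|+|\sigma_{R'}|-|\sigma_{R\cup R'}|\ge c(T)-|R\cap R'|=|U\cup U'|+1.
\]
Since $\pi_{U\cup U'}$ refines $\pi_U\wedge\pi_{U'}$, the first assertion follows from Lemma \ref{lem:basic}(1).

In particular, distinct cutsets inside $T$ have distinct partitions. By Lemma \ref{lem:basic}(1), each $Y\subseteq T$ contains a cutset $U'$ with $\pi_{U'}=\pi_Y$. If $\pi_Y$ refines $\pi_U$, then $\pi_{U\cup U'}=\pi_{U'}$, hence $U\subseteq U'$. The remaining assertions follow.
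\end{proof}

\begin{lemma}\label{lem:gaps}
The gaps of a pair $(U,T)$ can be ordered so that each meets the union of the later ones in at most one vertex.
\end{lemma}

\begin{proof}
Let $Q$ be a gap and $D$ a component of $G\sm(U\cup Q)$ with a neighbour in $Q$. The partition of $U\cup(N(D)\cap Q)$ differs from $\pi_U$, so $Q\subseteq N(D)$ by \eqref{eq:lambda}. Hence $Q$ lies in one component $K$ of $G\sm U$, and $K\sm Q$ has $|Q|+1$ components, each adjacent to every vertex of $Q$. It suffices to treat the gaps in one such $K$.

Let $Q'\subseteq K$ be another gap. If $Q'$ meets two components of $K\sm Q$, then every component of $K\sm Q'$ meets $Q$. This gives $|Q|>|Q'|$ and then, symmetrically, $|Q'|>|Q|$. So $Q'\sm Q$ lies in a single component $D$ of $K\sm Q$.

The set $K\sm(D\cup Q')$ lies in one component of $K\sm Q'$. The other $|Q'|$ components are components of $D\sm Q'$, which has at most $|Q'\sm Q|+1$ of them. Thus, if $Q\cap Q'\neq\emptyset$, then $|Q\cap Q'|=1$ and all neighbours of $Q\sm Q'$ in $D$ belong to $Q'$.

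Suppose that two such gaps $Q',Q''\subseteq D\cup Q$ meet $Q$ in different vertices. Then $Y=(Q'\cup Q'')\cap D$ contains $N(Q)\cap D$. Since $U\cup Q\cup Y$ is a cutset, $c_D(Y)=|Y|+1$. Hence $c(U\cup Y)=|U|+|Y|+2$, which is impossible.

Given a non-empty family of gaps in $K$, choose a member $Q$ and a component $D$ of $K\sm Q$ with $|D|$ maximum. Every other member $Q'$ lies in $D\cup Q$, since otherwise $D\cup(Q\sm Q')$ would be a larger connected subset of $K\sm Q'$. So $Q$ meets the union of the other members in at most one vertex. Put $Q$ first and repeat.
\end{proof}

\begin{proposition}\label{prop:delta}
The maximum of $\lambda(T,\pi)$, over the patterns in which $T$ is a cutset, is $\delta(G)$.
\end{proposition}

\begin{proof}
For an indexed family $Q_1,\dots,Q_m$ of subsets of a set $X$, let $\Sigma$ be the complex of subsets of $X$ containing no $Q_i$. By \eqref{eq:lambda}, $\lambda(T,\pi_U)=h(\Sigma)$ when $X=T\sm U$ and the $Q_i$ are the gaps.

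Suppose that $q\in Q_1$ lies in no other $Q_i$. The faces not containing $Q_1\sm\{q\}$ form a cone with apex $q$, so
\begin{equation}\label{eq:private}
H_r(\Sigma)\cong H_{r-|Q_1|+1}(\Sigma'),
\end{equation}
where $\Sigma'$ is defined on $X\sm Q_1$ by the sets $Q_i\sm Q_1$ with $i\ge2$. For an irredundant pair, iterating \eqref{eq:private} gives $\lambda(T,\pi_U)=|T\sm U|-g(U,T)$.

Conversely, let the family be ordered as in Lemma \ref{lem:gaps} and let $H_r(\Sigma)\ne0$. We claim that some $X'\subseteq X$ is covered irredundantly by all the members it contains, say $\rho$ of them, with $|X'|-\rho\ge r$. We use induction on $m$. If $m=0$, then $X=\emptyset$ and $r=0$. No member is empty, since $\Sigma$ has homology. If a member is a singleton $\{u\}$, discard $u$ and all members containing it; this does not change $\Sigma$. Otherwise \eqref{eq:private} applies. Induction gives a set $X''$ for $\Sigma'$, and $X'=X''\cup Q_1$ proves the claim.

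For the family of gaps, $U\cup X'$ is a cutset by Lemma \ref{lem:union}, and $(U,U\cup X')$ is irredundant. So $r\le\delta(G)$.
\end{proof}

We now look at the cutsets next to a free vertex $w$. For $X\subseteq N(w)$, let $\EE(X)$ be the set of components of $G\sm X$ not containing $w$. Equivalently, these are the components $E$ of $G\sm N[w]$ with $N(E)\subseteq X$. We have $|\EE(X)|\le|X|$. Equality holds exactly when $X$ is a cutset, that is, a union of sets $N(E)$. In particular $N(w)$ contains an atom unless $G$ is complete.

For cutsets $X,X'\subseteq N(w)$ we have
\begin{equation}\label{eq:modular}
\EE(X\cup X')=\EE(X)\cup\EE(X'),
\end{equation}
because the right side already has $|X|+|X'|-|\EE(X\cap X')|\ge|X\cup X'|$ members.

\begin{lemma}\label{lem:atom}
Let $w$ be free and let $Q\subseteq N(w)$ be an atom, with $s=|Q|$. Let $D_0\ni w,D_1,\dots,D_s$ be the components of $G\sm Q$.
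\begin{enumerate}
\item $N(D_i)=Q$ for all $i$, and $D_0$ is unmixed. All the $D_i$ are unmixed, except possibly when $s=1$ and $N(Q)\cap D_0\subseteq N[w]$.
\end{enumerate}
Now let $s\ge2$, $D=D_i$ and $A=N(Q)\cap D$. For $a\in Q$, let $A_a$ be the set of vertices of $D$ whose only neighbour in $Q$ is $a$, and put $T_a=A\sm A_a$. Call $a$ \emph{special for $D$} if $A_a\ne\emptyset$.
\begin{enumerate}\setcounter{enumi}{1}
\item No cutset of $D$ contains $A$.
\item Each vertex of $A$ is adjacent to all of $Q$ or lies in some $A_a$. If $a$ is special, then $T_a$ is a cutset of $D$, and every vertex of $A_a$ is adjacent to every vertex of $T_a$.
\item If $s\geq3$, at most one vertex is special for $D$. No vertex is special for $D_0$, and none is special for two components.
\item Let $E\ne E'$ be components of $D\sm T_a$. If $E'$ meets $A_a$, then $E$ is unmixed.
\end{enumerate}
\end{lemma}

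\begin{proof}
(1) For $i\ge1$, the set $N(D_i)\subseteq Q$ is a non-empty cutset, hence equals $Q$. Lemma \ref{lem:basic}(2) applies to $D_0$, and to all $D_i$ when $s\ge2$. Suppose $s=1$ and $Q$ has a neighbour in a component $E\ne D_1$ of $G\sm N[w]$. Then the same lemma applies to the cutset $N(E)$ and its component $D_1$.

(2) Such a cutset $Y$ would have $c_G(Y)=|Y|+2$.

(3) Let $C\subseteq D$ be connected, with $Q'=N(C)\cap Q$ neither empty nor $Q$. Let $R$ be the component of $G\sm N[C]$ containing $Q\sm Q'$. It contains all $D_j$ with $j\ne i$. The set $N(R)$ is a cutset of the form $Q'\cup Y$, with $Y\subseteq N(C)\cap D$. Its components other than $R$ are components of $D\sm Y$, so
\[
|Q'|+|Y|\le c_D(Y)\le|Y|+1.
\]
Thus $Q'=\{a\}$, the set $Y$ is a cutset of $D$, and $R\cap D=\emptyset$. The last fact gives $Y=T_a$. Now take for $C$ a single vertex.

(4) If $a\neq b$ are special, then by (3) there is an edge $C$ with $Q'=\{a,b\}$. The argument just given forces $Q'=Q$. If $a$ were special for $D_0$, the cutset $T_a$ would contain the free vertex $w$. If $a$ were special for two components, with cutsets $T_a$ and $T_a'$, then removing $T_a\cup T_a'\cup\{a\}$ would leave $|T_a|+|T_a'|+3$ components.

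(5) Each vertex of $T_a\cup\{a\}$ has a neighbour in $E'$ and one in $Q\sm\{a\}$. Apply Lemma \ref{lem:basic}(2).
\end{proof}

\section{Critical patterns}\label{sec:critical}

The aim of this section is the following result.

\begin{theorem}\label{thm:critical}
If $(Z,\pi)$ is a critical pattern of an unmixed graph, then $Z$ is a cutset.
\end{theorem}

We use induction on $|Z|$, the case $Z=\emptyset$ being clear. Fix $k\ge1$ and assume, throughout the section, that the theorem holds when $|Z|<k$.

\begin{lemma}\label{lem:pivot}
Let $H$ be unmixed, and let $p=(Z,\pi)$ be a pattern with $|Z|\le k$ whose marked vertices are free. Let $w$ be marked, let $\MM$ be a family of subsets of $N(w)$, and suppose that $p$ is $\MM$-critical. Let $Q\subseteq N(w)$ be an atom such that the components $D_0\ni w,D_1,\dots,D_s$ of $H\sm Q$ are unmixed and no class meets two of them. Put $\MM_0=\{M\sm Q\mid M\in\MM\}$. Then:
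\begin{enumerate}
\item $p|_{D_0}$ is $\MM_0$-critical;
\item for $i\ge1$, the pattern $p|_{D_i}$ is critical and $Z\cap D_i$ is a cutset of $D_i$;
\item each vertex of $Q$ has a marked neighbour outside $D_0$;
\item $\gamma^{\MM}(p)=\gamma^{\MM_0}(p|_{D_0})+\sum_{i\ge1}\gamma(p|_{D_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma^{\MM}(p)$ and $r=h(\Gamma)$. Each $D_i$ contains a marked vertex: otherwise, $Q$ being a clique, $\Gamma$ would be a cone. Let $\Gamma^\circ$ consist of the faces not containing $Q$. We first show that $H_r(\Gamma^\circ)=0$.

Suppose not. Since $\Gamma^\circ=\bigcup_{q\in Q}\Gamma\sm\{q\}$, the Mayer--Vietoris spectral sequence gives a non-empty $P\subseteq Q$ with $H_{r-|P|+1}(\Gamma\sm P)\ne0$. Marking $P$ yields $p'\prec p$ with
\[
\gamma^{\MM}(p')\ge\gamma^{\MM}(p)-|P|+1.
\]
So $|P|\ge2$. By Lemma \ref{lem:atom}(4), at least $|P|$ of $D_1,\dots,D_s$ have no special vertex in $Q\sm P$. Let $D$ be one of them. Every vertex of $A=N(Q)\cap D$ has a neighbour in $P$.

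Let $D^+$ be obtained from $D$ by making $A$ a clique. A cutset of $D^+$ containing $A$ would be a cutset of $D$, against Lemma \ref{lem:atom}(2). For $Y\subseteq D$ not containing $A$, we have $c_{D^+}(Y)=c_H(Y)$. So $D^+$ is unmixed.

The complex $\Gamma^{\MM}(p')$ is the join of $\Gamma(p|_{D^+})$ with a complex that does not depend on the pattern chosen on $D$. Replace $p|_{D^+}$ by a critical pattern as in Lemma \ref{lem:critical}(3). By induction its unmarked vertices form a cutset of $D^+$, so some vertex of $A$ is now marked. Merging its class with that of $w$ increases $\gamma^{\MM}$ by one. Doing this in $|P|-1$ components contradicts the criticality of $p$.

Hence $H_r(\Gamma,\Gamma^\circ)\ne0$. The faces containing $Q$ form the join
\[
\{Q\}*\Gamma^{\MM_0}(p|_{D_0})*\Gamma(p|_{D_1})*\dots*\Gamma(p|_{D_s}),
\]
so the inequality $\le$ holds in (4). Replace each $p|_{D_i}$ by a critical pattern $p_i=(Z_i,\pi_i)$ as in Lemma \ref{lem:critical}(3), using $\MM_0$ for $i=0$. Let $p''=(Q\cup\bigcup_i Z_i,\bigcup_i\pi_i)$, so that $p''\preceq p$.

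By induction, $Z_i$ is a cutset of $D_i$ for $i\geq1$. Counting components shows that $Q\cup Z_1\cup\dots\cup Z_s$ is a cutset of $H$. So each vertex of $Q$ is adjacent to $w$ and to a vertex outside $D_0$ that is marked in $p''$. Therefore every member of $\Lambda^{\MM}(p'')$ contains $Q$, and
\[
\lambda^{\MM}(p'')=\lambda^{\MM_0}(p_0)+\sum_{i\ge1}\lambda(p_i)\ge\gamma^{\MM}(p).
\]
By Lemma \ref{lem:critical}(2), $p''=p$ and equality holds. All the assertions follow.
\end{proof}

From now on, suppose that $p=(Z,\pi)$ is a critical pattern of an unmixed graph $G$, that $|Z|=k$, and that $Z$ is \emph{not} a cutset. Passing to $G/C$ for each component $C$ of $W=V\sm Z$ preserves these hypotheses. So we assume that $W$ is an independent set of free vertices.

\begin{lemma}\label{lem:reduce}
There are a marked vertex $w$ and an atom $Q=N(w)$, with $s=|Q|\ge2$, such that the components of $G\sm Q$ are $s$ single marked vertices, all in the class of $w$, and one further component $D$. The component $D$ contains a marked vertex and does not contain $w$.
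\end{lemma}

\begin{proof}
Call a marked vertex \emph{active} if its class is not a singleton. The complex $\Gamma(p)$ is not a cone, so active vertices exist and $G$ is not complete. For the same reason, if $Q$ is a clique, then a component of $G\sm Q$ without active vertices misses $Z$, and so is a single marked vertex.

Let $w$ be any active vertex and $Q\subseteq N(w)$ an atom, with components $D_0\ni w,D_1,\dots,D_s$. If $Q\in\Gamma(p)$ and all $D_i$ are unmixed, then Lemma \ref{lem:pivot} and induction show that each $Z\cap D_i$ is a cutset of $D_i$. This gives $c(Z)=|Z|+1$, a contradiction. If $s=1$ and $Q\notin\Gamma(p)$, then marking $Q$ leaves $\Gamma(p)$ unchanged, against criticality. By Lemma \ref{lem:atom}(1), two cases remain:
\begin{enumerate}
\item[(a)] $s=1$, $Q\in\Gamma(p)$ and $N(Q)\cap D_0\subseteq N[w]$;
\item[(b)] $s\ge2$ and $Q\notin\Gamma(p)$.
\end{enumerate}

Suppose $D_0\ne\{w\}$, which is automatic in (a) since $w$ is active. Put
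\[
G_0=G/\big((V\sm D_0)\cup\{w\}\big),\qquad G_1=G/D_0,
\]
and call the contracted vertex $w$ in both graphs. Let $\widetilde G$ be their union, glued at $w$. For $Y\subseteq Z$, with $Q\not\subseteq Y$ in case (b), the graphs $G\sm Y$ and $\widetilde G\sm Y$ have the same components. In (b) this holds because no vertex is special for $D_0$.

By Remark \ref{rem:use}(2), only the class of $w$ can meet both $D_0$ and its complement. Hence
\[
\Gamma(p)=\Gamma(p|_{G_0})*\Gamma(p|_{G_1}),\qquad\gamma(p)=\gamma(p|_{G_0})+\gamma(p|_{G_1});
\]
note that in (b) the set $Q$ is a nonface on both sides. The same holds after replacing either restriction by a smaller pattern. So both restrictions are critical. Both have fewer than $k$ unmarked vertices, so these form cutsets $Z_0$ and $Z_1$. Then
\[
c(Z)=|W|\ge c_{G_0}(Z_0)+c_{G_1}(Z_1)-1=|Z|+1,
\]
a contradiction.

Thus, for every active $w$, the set $N(w)$ is an atom satisfying (b). Choose an active $w$ and a component $D$ of $G\sm N(w)$ with $|D|$ maximum, and put $Q=N(w)$. Suppose another component has more than one vertex. It contains an active vertex $w'$, and the atom $N(w')$ differs from $Q$. Then $D\cup(Q\sm N(w'))$ is a larger connected subset of $G\sm N(w')$, a contradiction.

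So the other $s$ components are single marked vertices. They lie in the class of $w$ by Remark \ref{rem:use}(2), since $Q\notin\Gamma(p)$. Finally $|D|>1$, as otherwise $Z=Q$. Hence $w\notin D$ and $D$ contains an active vertex.
\end{proof}

\begin{setup}\label{setup}
Let $w,Q,s,D$ be as in Lemma \ref{lem:reduce}, and let $B$ be the class of $w$. We use $A$, $A_a$, $T_a$ and ``special'' as in Lemma \ref{lem:atom}, always for $D$. Let $F$ be the set of vertices of $D$ adjacent to all of $Q$, and put $Z_D=Z\cap D$. Since $c(Z)=s+c_D(Z_D)$, the set $Z_D$ is not a cutset of $D$.
\end{setup}

For $Y\subseteq Z_D$ and $Y'\subsetneq Q$, Lemma \ref{lem:atom}(3) gives the following description of $G\sm(Y\cup Y')$.
\begin{itemize}
\item[$(\dagger)$] If $Y$ contains no $T_a$ with $a$ special, then all vertices of $A\sm Y$ are connected to $w$. If $T_a\subseteq Y$, then all of them are connected to $w$ when $a\notin Y'$, and none is when $a\in Y'$.
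\end{itemize}
We apply it as follows. Suppose that $\partial Q*\Sigma\subseteq\Gamma(p)$ for a complex $\Sigma$ on $Z_D$, and that for each $Y\notin\Sigma$ the set $\{Y'\subseteq Q\mid Y\cup Y'\in\Gamma(p)\}$ is empty or is the full simplex on some $Q\sm\{a\}$. Filtering by $|Y|$ shows that the inclusion $\partial Q*\Sigma\subseteq\Gamma(p)$ is an isomorphism in homology.

\begin{lemma}\label{lem:joined}
The class $B$ meets $D$.
\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D$ by making $F$ a clique. A cutset of $D'$ containing $F$ is a cutset of $D$, with the same components. If $F\not\subseteq Y$, then $c_{D'}(Y)=c_G(Y)$. So $D'$ is unmixed. Since $c_D\ge c_{D'}$, its cutsets are cutsets of $D$.

Suppose $B\cap D=\emptyset$. If $Y$ contains no $T_a$, then $A\sm Y$ lies in one component of $D'\sm Y$; otherwise $D'\sm Y=D\sm Y$. By $(\dagger)$, the observation above applies with $\Sigma=\Gamma(p|_{D'})$. It still applies when $p|_{D'}$ is replaced by a smaller pattern. So $p|_{D'}$ is critical, and by induction $Z_D$ is a cutset of $D'$, hence of $D$. This is a contradiction.
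\end{proof}

We now choose a set $X\subseteq A$. Suppose first that there is exactly one special vertex $a$, so that $T_a=F$, and that at least two components of $D\sm F$ meet $A_a$. Then all components of $D\sm F$ are unmixed by Lemma \ref{lem:atom}(5). Some component $C$ has no cutset containing $A\cap C$. Indeed, otherwise the union of $F$ with such cutsets would be a cutset of $D$ containing $A$. In this case put $X=F\cup(A\cap C)$. In all other cases put $X=A$.

Let $H$ be the graph on $D\cup\{w\}$ obtained from $D$ by making $X\cup\{w\}$ a clique.

\begin{lemma}\label{lem:H}
The graphs $H$ and $H\sm\{w\}$ are unmixed, and no cutset of $H\sm\{w\}$ contains $X$. The marked vertices of $H$ are free.
\end{lemma}

\begin{proof}
If $X=A$, then $H=G/(V\sm D)$ is unmixed. Let $X=F\cup(A\cap C)$. If $F\not\subseteq Y\subseteq D$, then $c_H(Y)=c_G(Y)$. Moreover $c_H(F)=|F|+1$. So it suffices to show that the component $C^*$ of $w$ in $H\sm F$ is unmixed.

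Let $Y$ be a cutset of $C^*$. If $A\cap C\not\subseteq Y$, then $c_{C^*}(Y)\le c_C(Y)\le|Y|+1$. Otherwise $Y$ is not a cutset of $C$, and $c_{C^*}(Y)=c_C(Y)+1\le|Y|+1$.

For the reverse inequality, let $m$ be the number of components of $D\sm F$ that miss $A$. Let $F'$ consist of the vertices of $F$ with a neighbour in a component of $G\sm(F\cup Y)$ not containing $Q$. Then $F'\cup Y$ is a cutset of $G$, so
\[
c_{C^*}(Y)+m=|F'|+|Y|+1.
\]
Also $m+1\le c_G(F')\le|F'|+1$. Hence $c_{C^*}(Y)\geq|Y|+1$, and $H$ is unmixed.

A cutset $Y\supseteq X$ of $H\sm\{w\}$ would be a cutset of $D$, with $c_H(Y)=|Y|+2$. For $Y\not\supseteq X$ we have $c_{H\sm\{w\}}(Y)=c_H(Y)$. This proves the assertions on $H\sm\{w\}$.

Finally, a marked vertex $v\in X$ is free in $G$, so its neighbours in $D$ lie in $A$. If $X\ne A$, then $v$ is not in the cutset $F$, so $v\in C$ and these neighbours lie in $X$. Marked vertices of $D\sm X$ acquire no new neighbours.
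\end{proof}

Put $q=p|_H$ and $\MM=\{T_a\mid a\text{ special}\}$. Since $B$ meets $D$, statement $(\dagger)$ shows that
\begin{equation}\label{eq:model}
\partial Q*\Gamma^{\MM}(q)\subseteq\Gamma(p)\quad\text{is an isomorphism in homology.}
\end{equation}
The same holds for the patterns below $q$. Hence $q$ is $\MM$-critical, and $\gamma(p)=\gamma^{\MM}(q)+s-1$. We next show that the constraints are superfluous.

\begin{lemma}\label{lem:constraints}
No member of $\MM$ is a face of $\Gamma(q)$. Consequently $q$ is critical.
\end{lemma}

\begin{proof}
A member of $\MM$ that is a nonface of $\Gamma(q)$ has no effect on $q$ or on smaller patterns. Discard these members, and suppose that $\MM$ is still non-empty. The symbols $N$ and $\EE$ below refer to $H$ and $w$.

\emph{Step 1: removing atoms.} Apply Lemma \ref{lem:pivot} to $q$, then to its restriction to the component of $w$, and so on, as long as some atom in $N(w)$ satisfies the hypotheses. Let $L\subseteq X$ be the union of the atoms used. It is a cutset of $H$. Let $H_0$ be the component of $w$ in $H\sm L$, and put $q_0=q|_{H_0}$ and $\MM_0=\{M\sm L\mid M\in\MM\}$.

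Then $H_0$ is unmixed and $q_0$ is $\MM_0$-critical. No class meets two components of $H\sm L$. The patterns $q|_E$ with $E\in\EE(L)$ are critical, each vertex of $L$ has a marked neighbour in some such $E$, and
\begin{equation}\label{eq:sum}
\gamma^{\MM}(q)=\gamma^{\MM_0}(q_0)+\sum_{E\in\EE(L)}\gamma(q|_E).
\end{equation}

For $T_a\in\MM$, let $T_a^0$ be the union of the sets $N(E)$ with $E\in\EE(T_a)$. We claim that $T_a^0\subseteq L$. Otherwise $T_a^0\sm L$ is a non-empty cutset of $H_0$, and it contains an atom. By \eqref{eq:modular}, the components which this atom separates from $w$ belong to $\EE(T_a)$. They are unmixed by Lemma \ref{lem:atom}(5). No class meets one of them and its complement, since $T_a\in\Gamma(q)$. So Lemma \ref{lem:pivot} would apply again, and the claim follows.

If $a$ is the only special vertex, then exactly one component of $D\sm T_a$ meets $X$. As $T_a$ is a cutset of $D$, we get $T_a^0=T_a$. So $\emptyset\in\MM_0$ and $\Gamma^{\MM_0}(q_0)$ has no faces, a contradiction. Hence $Q=\{a,b\}$, both vertices are special, and $X=A$.

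Put $\Gamma_0=\Gamma(q_0)$ and $r=h(\Gamma^{\MM_0}(q_0))$. Let $\zeta$ be a cycle representing a non-zero element of $H_r(\Gamma^{\MM_0}(q_0))$.

\emph{Step 2: $\zeta$ is not a boundary in $\Gamma_0$.} Let $G_0$ be the component of $w$ in $G\sm L$, and put $p_0=p|_{G_0}$. Then $\Gamma(p_0)\sm Q=\Gamma_0$. As in \eqref{eq:model}, the cycle $a*\zeta-b*\zeta$ is non-zero in $H_{r+1}(\Gamma(p_0))$.

If $\zeta=\partial\eta$ in $\Gamma_0$, then one of the cycles $a*\zeta-\eta$ and $b*\zeta-\eta$ is not a boundary. Mark $b$ or $a$ accordingly and apply Lemma \ref{lem:critical}(1). This gives $p_0'\prec p_0$ with $\lambda(p_0')\ge\gamma^{\MM_0}(q_0)+1$. Let $p'\prec p$ be obtained by replacing $p_0$ with $p_0'$.

Every $Y\in\Lambda(p')$ contains $L$. To see this, note that $w$ is connected to $B\cap D$ in $G\sm Y$. By $(\dagger)$, any $t\in L\sm Y$ would be connected to $w$. But $t$ has a marked neighbour in a different class. Therefore, by \eqref{eq:sum},
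\[
\lambda(p')=\lambda(p_0')+\sum_{E\in\EE(L)}\lambda(q|_E)\ge\gamma^{\MM}(q)+1=\gamma(p),
\]
against Lemma \ref{lem:critical}(2).

\emph{Step 3: a join decomposition.} Delete from $H_0\sm\{w\}$ the edges inside $A$, and call the resulting components \emph{pieces}. Distinct pieces are joined only through the clique $N[w]$. Hence $\Gamma_0$ is a join of complexes $\Gamma_j$, one on the unmarked vertices of each piece.

We claim that a piece contains at most one vertex of each $T_a\in\MM$. Otherwise, a shortest path in the piece between two such vertices gives a component $C$ of $D\sm T_a$ such that $C\sm A$ has two neighbours in $T_a\sm T_a^0$. Consider the cutset $X'=T_a^0\cup N(C\sm A)$ of $H$. The set $\EE(X')$ consists of the $|T_a^0|$ members of $\EE(T_a)$ and of the components of $C\sm A$. So $C\sm A$ has $|X'|-|T_a^0|\ge|X'\cap C|+2$ components. All of them are components of $C\sm X'$. This contradicts Lemma \ref{lem:basic}(2), applied to the cutset $T_a$ of $D$.

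Now suppose that $\MM=\{T_a,T_b\}$ and that a piece contains distinct vertices $u\in T_a$ and $z\in T_b$. We claim that $\{u,z\}\notin\Gamma_0$. Since $A=T_a\cup T_b$, these are the only vertices of $A$ in the piece. So $\{u,z\}$ is the neighbourhood in $H_0$ of a component of $H_0\sm N[w]$, and it contains an atom of $H_0$. By Lemma \ref{lem:atom}(1), all components left by this atom are unmixed. If $\{u,z\}\in\Gamma_0$, then Lemma \ref{lem:pivot} would apply again. This proves the claim.

\emph{Step 4: conclusion.} For a vertex $u$ in the $j$-th piece, let
\[
\ell_u\colon H_*(\Gamma_j)\to H_*(\Gamma_j,\Gamma_j\sm\{u\})
\]
be the natural map. Let $M\in\MM_0$. Its vertices lie in distinct pieces. So the map $H_*(\Gamma_0)\to H_*(\Gamma_0,\Gamma^{\{M\}}(q_0))$ is the tensor product of the maps $\ell_u$ with $u\in M$ and of identity maps. It kills the class $[\zeta]$, which is non-zero by Step 2.

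At most two kernels $\ker\ell_u$ occur in each $H_*(\Gamma_j)$. Choose homogeneous bases such that each of these kernels is spanned by basis elements. Expanding $[\zeta]$, we find a basis tensor of degree $r$ which, for each $M\in\MM_0$, has a factor in $\ker\ell_{u_M}$ for some $u_M\in M$.

Let $P=\{u_M\mid M\in\MM_0\}$. Each factor of this tensor comes from $H_*(\Gamma_j\sm P)$. This is clear when the piece contains at most one vertex of $P$. If it contains two, say $u$ and $z$, then $\{u,z\}$ is a nonface, so $H_*(\Gamma_j,\Gamma_j\sm\{u,z\})$ is the direct sum of the targets of $\ell_u$ and $\ell_z$.

Hence $H_r(\Gamma_0\sm P)\ne0$. Since $P$ meets every member of $\MM_0$, we have $\Gamma_0\sm P=\Gamma^{\MM_0}(q_0)\sm P$. Marking $P$ contradicts the $\MM_0$-criticality of $q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Lemmas \ref{lem:H} and \ref{lem:constraints} and induction, $Z_D$ is a cutset of $H$. If $X\not\subseteq Z_D$, then $c_D(Z_D)\ge c_H(Z_D)=|Z_D|+1$, against Setup \ref{setup}. So $X\subseteq Z_D$.

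Write $q=(Z_D,\sigma)$ and $q^-=q|_{H\sm\{w\}}$. We claim that $\Gamma(q^-)=\Gamma(q)$. Since $w$ is free, the only alternative is that some $Y\in\Gamma(q^-)$ separates $w$ from $B\cap D$ in $H$.

Apply Lemma \ref{lem:union} in $H$, with $T=Z_D$. As $\Lambda(q)\neq\emptyset$, we have $\sigma=\pi_U$ for a cutset $U\subseteq Z_D$. Also $\pi_Y=\pi_{U'}$ for a cutset $U'\subseteq Y$. The partition $\pi_{U\cup U'}$ is obtained from $\sigma$ by splitting off $w$. So $U\cup U'=U\cup\{u\}$ for a vertex $u\notin U$. By \eqref{eq:lambda}, no member of $\Lambda(q)$ contains $u$. The marked neighbours of $u$ lie in one class of $\sigma$, and moving $u$ to that class gives a smaller pattern with the same $\Lambda$. This contradicts Lemma \ref{lem:critical}(2), and proves the claim.

Take any pattern below $q^-$ and add $w$ to the class containing $B\cap D$. This gives a pattern below $q$, and by the claim it has the same complex. So $q^-$ is critical. By induction $Z_D$ is a cutset of $H\sm\{w\}$. It contains $X$, which contradicts Lemma \ref{lem:H}.
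\end{proof}

\section{The depth formula and its consequences}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem:critical}, the functions $\lambda$ and $\gamma$ have the same maximum, and both attain it at a critical pattern. By Theorem \ref{thm:critical} and Proposition \ref{prop:delta}, this maximum is $\delta(G)$. Now apply Proposition \ref{prop:depth}.
\end{proof}

The case $\delta(G)=0$ is the main result of \cite{BMS3}.

\begin{corollary}[{\cite[Theorem 2.3]{BMS3}}]
For a connected graph $G$, the following conditions are equivalent:
\begin{enumerate}
\item $S/J_G$ is Cohen--Macaulay;
\item $S/J_G$ is $(S_2)$;
\item $G$ is accessible.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is standard, and (2)$\Rightarrow$(3) is proved in \cite{LMRR}. Let $G$ be accessible and let $U\subseteq T$ be cutsets. There is a chain of cutsets $\emptyset=T_0\subset\dots\subset T_m=T$ with $|T_i|=i$. By Lemma \ref{lem:union}, each $U\cup T_i$ is a cutset. Applying this with $T=U\cup Q$ shows that every gap $Q$ is a singleton. Hence $\delta(G)=0$.
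\end{proof}

All initial ideals of $J_G$ are squarefree \cite{CDG}. Let $\Delta_<$ be the Stanley--Reisner complex of $\mathrm{in}_<(J_G)$. For unmixed $J_G$ and $n\le12$, it was verified by computer in \cite[Section 2]{LMRR} that $\lk_{\Delta_<}F$ is connected whenever $\dim F<\lfloor(n+1)/2\rfloor$. We remove the bound on $n$ and include the higher homology.

\begin{corollary}
Let $G$ be a connected graph on $[n]$, with $n\ge3$ and $J_G$ unmixed. Then
\[
\depth S/J_G\ge\lfloor n/2\rfloor+3,
\]
and this is sharp for every $n$. Hence, for every monomial order and every $F\in\Delta_<$, we have $\widetilde H_i(\lk_{\Delta_<}F;\K)=0$ whenever $i+\dim F\le\lfloor n/2\rfloor$.
\end{corollary}

\begin{proof}
Put $s=\lfloor(n-1)/2\rfloor$. A cutset $T$ satisfies $2|T|+1\le n$, so $\delta(G)\le s-1$. Equality holds for the graphs considered in \cite{LMRR}, in which all vertices of $K_s$ are joined to all vertices of $s+1$ disjoint cliques. The last assertion follows from \cite[Corollary 2.7]{CV} and Hochster's formula.
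\end{proof}

\begin{example}
Let $m\ge3$ and join $i,j\in[m]$ when $1\le|i-j|\le2$. For each $i<m$, add a new vertex adjacent to $i$ and $i+1$. Add a second such vertex for $i=1$ and for $i=m-1$. The resulting graph $G$ has $2m+1$ vertices.

Its cutsets are the subsets of $[m]$ whose maximal intervals have at least two elements. Each cutset $T$ leaves $|T|+1$ components, so $G$ is unmixed. The gaps with more than one element are pairs $\{i,i+1\}$. In an irredundant pair, their union is a union of non-adjacent intervals with two or three elements, and each interval contributes $1$. Hence
\[
\depth S/J_G=2m+2-\left\lfloor\frac{m+1}{3}\right\rfloor.
\]
In particular, $\dim S/J_G-\depth S/J_G$ is not bounded in terms of the largest gap.
\end{example}

\begin{remark}
Unmixedness cannot be dropped. Take a complete graph on $\{1,2,3,4\}$, a vertex adjacent to $1$ and $2$, and a vertex adjacent to $3$ and $4$. The non-empty cutsets are $\{1,2\}$ and $\{3,4\}$, so $n+1-\delta(G)=6$. The pattern with $Z=\{1,2,3,4\}$ and one class has $\lambda=2$, so $\depth S/J_G\le5$.
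\end{remark}

The Main Theorem locates the first non-zero local cohomology module of $S/J_G$, but it does not describe the others. This leads to the following.

\begin{question}
If $J_G$ is unmixed, are the Hilbert functions of all local cohomology modules of $S/J_G$ independent of the field?
\end{question}

\end{document}
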